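\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\HZ}{\mathrm H\mathbb Z}
\newcommand{\Htop}{H^{\mathrm{top}}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
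\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\nv}{\mathrm{nv}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\title{Structure results for universal normed motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the universal normed motivic spectrum of characteristic $2$ over $\Z[1/2]$ by generators and relations. We do the same at odd primes, describe the additive structure over bases where the prime is not a unit, and determine the endomorphisms $x$ of the sphere for which the universal normed spectrum of characteristic $x$ splits.
\end{abstract}

\maketitle
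\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Steinberger \cite[III.4.1]{BMMS}, the universal $\mathcal E_\infty$-ring $\Sph\sslash p$ of characteristic $p$ is a generalized Eilenberg--MacLane spectrum. Baker \cite[\S\S9--10]{Baker} has described its homotopy in terms of Dyer--Lashof operations. Motivically, every $x\in[\one,\one]_{\SH(S)}$ has a universal normed spectrum $\one\sslash x$ in which it vanishes. Bachmann, Elmanto and Heller \cite[Theorem 1.1]{splitting} proved that $\one\sslash2$ is a sum of bigraded suspensions of $\HZ/2$ when $2$ is invertible on $S$. Their theorem does not identify the summands or the multiplication. We determine both, remove the hypothesis on $S$, and find all $x$ for which a splitting exists.

Fix a prime $p$ and put $q=p-1$. A \emph{word} is an expression $\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_k}Q^{s_k}\iota$ with $k\ge0$, $\epsilon_j\in\{0,1\}$ and $s_j\in\Z$. Its $j$-th \emph{tail} is the word to the right of $Q^{s_j}$. Given a bidegree for $\iota$, we assign a degree and a weight to every word by
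\begin{equation}\label{eq:bidegree}
|\beta^\epsilon Q^sz|=|z|+2sq-\epsilon,\qquad w(\beta^\epsilon Q^sz)=w(z)+q\max(w(z),s).
\end{equation}
A word is \emph{admissible} if $s_j\le ps_{j+1}-\epsilon_{j+1}$ for all $j<k$. It is a \emph{generator} if in addition $2s_j$ exceeds the degree of the $j$-th tail for all $j$. A \emph{basic monomial} is a monomial in the generators in which no generator of odd degree is repeated. When $\iota$ has bidegree $(1,0)$, let $\GG$ be the set of all generators other than
\[
t_0=\iota,\qquad t_{k+1}=Q^{p^k}t_k,\qquad \beta t_{k+1}=\beta Q^{p^k}t_k\qquad(k\ge0).
\]
Finally, let $L_p$ denote localization at $p$, followed for odd $p$ by projection to the part on which $\lra{-1}=1$.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:A}
Let $1/p\in\mathcal O(S)$, and let $x\in[\one,\one]_{\SH(S)}$ have rank divisible by $p$ but not by $p^2$. There is an equivalence of homotopy commutative ring spectra
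\[
L_p(\one\sslash x)\simeq W:=\bigvee_m\Sigma^{|m|,w(m)}\HZ/p,
\]
where $m$ runs through the basic monomials in $\GG$. For odd $p$, the ring $\pi_{**}W$ is the free graded commutative $\HZ/p_{**}$-algebra on $\GG$. For $p=2$, it is the commutative $\HZ/2_{**}$-algebra generated by $\GG$, with one relation for each $y\in\GG$ of odd degree $2s-1$:
\begin{equation}\label{eq:relation}
y^2=\begin{cases}\beta Q^sy&\text{if }s\le w(y),\\ \tau\,\beta Q^sy+\rho\,Q^sy&\text{if }s=w(y)+1.\end{cases}
\end{equation}
\end{theorem}

The functor $L_p$ can be omitted if $x=p=2$ or if $x=p_\epsilon$. For example, with $H=\HZ/2$, the summands of $\one\sslash2$ of degree less than $10$ are
\[
H\vee\Sigma^{4,2}H\vee\Sigma^{5,2}H\vee\Sigma^{6,3}H\vee\Sigma^{7,3}H\vee(\Sigma^{8,4}H)^{\vee2}\vee(\Sigma^{9,4}H)^{\vee2}\vee\Sigma^{9,5}H.
\]
Write $W=\HZ/p\vee W_+$, the first summand corresponding to $m=1$. Over a general base, only this summand has to be modified.

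\begin{theorem}[see Theorem \ref{thm:any-base}]\label{thm:B}
Let $S$ be any scheme, $j\colon S[1/p]\to S$ the inclusion, and $x$ as above. Then $L_p(\one\sslash x)\simeq M\vee j_\sharp W_+$, where $M$ is an explicit gluing of $\HZ/p$ over $S[1/p]$ with the Moore spectrum $L_p(\one/x)$ over the complement.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:classification}]\label{thm:C}
Let $S$ be nonempty and let $x\in[\one,\one]_{\SH(S)}$ have rank $n$. Then $\one\sslash x$ is a sum of bigraded suspensions of spectra $\HZ/p$, for varying primes $p$, if and only if $n$ is squarefree, $n$ is invertible on $S$, and no odd prime factor of $n$ divides a signature of $x$. In every other case there is a spectrum $E$ with $\HZ\wedge E=0$ and $(\one\sslash x)\wedge E\ne0$.
\end{theorem}

The main computation is Theorem \ref{thm:free}, which gives a basis over $\Z[1/p]$ for the free normed $\HZ/p$-algebra on a class of bidegree $(a,b)$ with $a\le2b+1$. For $p=2$ this algebra was shown to be a retract of a split Tate motive in \cite[Proposition 3.3]{splitting}, and we reuse the transfer argument given there. Power operations at $2$ were constructed in \cite{operations}. The closest earlier computation is due to Bachmann, Burklund, Dundas and {\O}stv{\ae}r \cite{BBDO}, who describe free normed algebras modulo $(2,\tau)$ over algebraically closed fields. Their combination of motivic and topological operations follows the rule \eqref{eq:bidegree} for $p=2$. Our proof is independent of theirs and rests on the fact that the classical Adem relations never lower the weight. Theorem \ref{thm:B} also uses Bachmann's contractibility theorem for classifying spaces in characteristic $p$ \cite{strict}.

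\subsection*{Outline of the paper}
In \S\ref{sec:recognition} we explain how Betti realization detects certain equivalences. In \S\ref{sec:free} we use this to compute free normed algebras. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:splitting}, and Theorem \ref{thm:C} in \S\ref{sec:obstructions}. Appendix \ref{app:top} contains the purely topological arguments. Appendix \ref{app:real} treats residue fields and the \'etale and real realizations.

\subsection*{Notation and conventions}
Schemes are quasi-compact and quasi-separated. Normed spectra are those of \cite[\S7]{norms}, indexed on smooth schemes. We use without comment continuity and localization for $\SH$ \cite[Appendix C]{Hoyois}, and Morel's isomorphism $[\one,\one]_{\SH(k)}\cong\GW(k)$ for a field $k$ \cite[Theorem 10.12]{norms}. We put $p_\epsilon=\sum_{i=0}^{p-1}\lra{-1}^i$. If $2$ acts invertibly on $E$, then $E=E^+\vee E^-$ with $\lra{-1}=\pm1$ on $E^\pm$. Thus $L_2E=E_{(2)}$, and $L_pE=E_{(p)}^+$ for odd $p$.

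The spectrum $\HZ$ is Spitzweck's \cite{Spitzweck}. We say that $x$ has \emph{rank} $n\in\Z$ if its image in $\pi_{0,0}\HZ$ is $n$. The \emph{signatures} of $x$ are those of its pullbacks to real closed fields.

We abbreviate the normed spectrum $\HZ/p$ to $H$, write $\otimes$ for the smash product of $H$-modules, and write $\Htop$ for the topological mod $p$ Eilenberg--MacLane spectrum. For $p=2$ we have the usual classes $\tau\in H^{0,1}$ and $\rho=\beta\tau\in H^{1,1}$. If $y$ has bidegree $(|y|,w(y))$, put
\[
H_y=\Sigma^{|y|,w(y)}H,\qquad \cw(y)=|y|-w(y).
\]
A \emph{basis} of an $H$-module $M$ is a family of classes $y\in\pi_{**}M$ such that $\bigoplus H_y\to M$ is an equivalence. Base change to $\CC$ followed by Betti realization is denoted $\re$.

\section{A recognition principle for Tate motives}\label{sec:recognition}

In this section $B$ is either $\Spec\Z[1/p]$ or the spectrum of a field containing $1/p$. By \cite{Spitzweck},
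\begin{equation}\label{eq:vanishing}
H^{a,b}(B)=0\ \text{ if $b<0$ or $a>b+1$},\qquad H^{*,0}(B)=H^{0,0}(B)=\F_p.
\end{equation}

\begin{definition}
An $H$-module $M$ over $B$ is \emph{tame} if it has a basis in which, for each $N$, only finitely many elements satisfy $\cw\le N$. We then write $\overline M=\pi_{**}M/H^{*,>0}\cdot\pi_{**}M$.
\end{definition}

Tame modules are closed under finite sums and tensor products. Any basis of $M$ is an $\F_p$-basis of $\overline M$, so $\overline M$ is unaffected by base change between schemes $B$ as above.

\begin{lemma}\label{lem:tame}
A map $f\colon M\to N$ of tame modules is an equivalence if and only if $\overline f$ is an isomorphism. Retracts of tame modules are tame.
\end{lemma}
\begin{proof}
Suppose that $\overline f$ is invertible. The matrix of $\overline f^{-1}$ has entries in $\F_p$ and defines an equivalence $N\to M$. So we may assume that $M=N$ and $\overline f=\id$. Put $\nu=\id-f$ and let $e$ be a basis element. Then $\nu^k(e)$ only involves basis elements of weight at least $w(e)+k$. By \eqref{eq:vanishing} it also only involves the finitely many $e'$ with $\cw(e')\le\cw(e)+1$. Hence $\nu^k(e)=0$ for large $k$, and $\sum_k\nu^k$ defines an inverse of $f$.

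Now let $\pi$ be an idempotent endomorphism of $M$. After an $\F_p$-linear change of basis, there is a projection $\pi_0$ onto the span of some basis elements with $\overline\pi_0=\overline\pi$. The map $u=\pi\pi_0+(1-\pi)(1-\pi_0)$ satisfies $\overline u=\id$ and $\pi u=u\pi_0$. It therefore identifies the images of $\pi_0$ and $\pi$.
\end{proof}

\begin{corollary}\label{cor:betti}
\leavevmode
\begin{enumerate}
\item If $M$ is tame over $\CC$, then $\pi_{d,w}M\to\pi_d\re M$ is injective. Its image is spanned by the realizations of the basis elements of degree $d$ and weight at least $w$.
\item Let $f\colon M\to N$ be a map of tame modules over $\Z[1/p]$ such that $\re f$ is an equivalence. Suppose that $\pi_{**}f_\CC$ is surjective, or that $M$ and $N$ have bases with the same bidegrees, counted with multiplicity. Then $f$ is an equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
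Over $\CC$ we have $H_{**}=\F_p[\tau]$ with $\tau$ of bidegree $(0,-1)$. Moreover $\re H\simeq\Htop$ and $\re\tau$ is a unit \cite{Levine}. This proves (1). In (2) it follows that $\pi_{d,w}f_\CC$ is an injection of finite-dimensional vector spaces. Either hypothesis makes it bijective, so $\overline f$ is an isomorphism.
\end{proof}

\subsection{From motives to spectra}
The next lemma extends \cite[Lemma 2.7]{splitting} to odd primes, by the same method.

\begin{lemma}\label{lem:conservative}
Let $k$ be a finitely generated field containing $1/p$. Let $E\in\SH(k)$ be very effective, $L_p$-local and annihilated by a power of $p$. If $H\wedge E=0$, then $E=0$.
\end{lemma}
\begin{proof}
Since $k$ has finite virtual $2$-cohomological dimension, the case $p=2$ is covered by the lemma just cited. Let $p$ be odd. Multiplication by $p$ on $\HZ\wedge E$ is both invertible and nilpotent, so $\HZ\wedge E=0$.

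Suppose that $k$ has characteristic zero and $\sqrt{-1}\notin k$. Restriction to $k(\sqrt{-1})$ followed by transfer is multiplication by the trace form $1+\lra{-1}$, which acts invertibly on $E$. So we may adjoin $\sqrt{-1}$. Now $k$ has finite $2$-cohomological dimension, whatever its characteristic. The exponential characteristic acts invertibly on $E$, so we may pass to the perfection of $k$ \cite[Corollary 2.1.7]{EK}. Over a perfect field of finite $2$-cohomological dimension, and with the exponential characteristic inverted, a connective and slice-connective spectrum with vanishing motive is zero \cite[Theorem 16]{conservativity}.
\end{proof}

\section{Bases for free normed algebras}\label{sec:free}

In this section the base is $B=\Spec\Z[1/p]$, and $\iota$ has an arbitrary bidegree $(a,b)$ with $a\le2b+1$. We start with some properties of words.

\begin{lemma}\label{lem:words}
\leavevmode
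\begin{enumerate}
\item Every word $y$ satisfies $|y|\le2w(y)+1$.
\item If $2s\ge|y|$, then $\cw(\beta^\epsilon Q^sy)\ge p\cw(y)-1$.
\item If $p=2$ and $y$ is a generator of degree $2s-1$, then $Q^sy$ and $\beta Q^sy$ are generators.
\item If $(a,b)=(1,0)$, then there are finitely many basic monomials $m$ in each degree, and all of them satisfy $0\le w(m)\le\frac23|m|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:bidegree}, no operation increases $|y|-2w(y)$.

(2) We have $\cw(\beta^\epsilon Q^sy)=\cw(y)-\epsilon+q\min(2s-w(y),s)$. Clearly $2s-w(y)\ge\cw(y)$. By (1) we have $2s\ge|y|\ge2\cw(y)-1$, so also $s\ge\cw(y)$.

(3) Only admissibility needs checking, so let $y=\beta^\delta Q^rz$. Then $|z|<2r$, and $|z|$ is even if $\delta=1$. Hence $|z|+1\le2r-\delta$, which gives $2s=|z|+1+2r-\delta\le2(2r-\delta)$.

(4) Let $y=\beta^\epsilon Q^sz$ be a generator. Since $2s>|z|$ we have $|y|\ge p|z|$. In particular all degrees and all indices $s$ are positive, and the finiteness follows. We prove the inequality for $y$ by induction on its length. If $s\le w(z)$, then $w(y)=pw(z)$ and we are done. Otherwise the bidegree increases by $(2sq-\epsilon,sq)$, which preserves the inequality if $sq\ge2$. If $sq=1$, then $z=\iota$ and $y$ has bidegree $(3-\epsilon,1)$.
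\end{proof}

Let $g\colon\BB_n=B_\et\Sigma_n\to B$ be the stack of finite \'etale schemes of degree $n$, and let $f$ be its universal cover of degree $n$. The motivic extended power of an $H$-module $X$ is $D_nX=g_\sharp f_\otimes(gf)^*X$. The free normed $H$-algebra on $X$ is $\NSym_HX\simeq\bigoplus_nD_nX$ \cite[Theorem 3.10]{mackey}. We need the following formal properties, for which see \cite[\S\S4--6]{colimits}.

\begin{itemize}
\item[(D1)] The functor $D_n$ preserves sifted colimits and commutes with base change, and $D_n(X\oplus Y)\simeq\bigoplus_{i+j=n}D_iX\otimes D_jY$. The map $\Sym_HX\to\NSym_HX$ from the free $\mathcal E_\infty$-algebra is a sum of natural maps
\[
\gamma\colon D_n^\nv X=(X^{\otimes n})_{h\Sigma_n}\to D_nX,
\]
which respect these decompositions. If $X$ is a bigraded suspension of $H$, then $\re\gamma$ is an equivalence.

\item[(D2)] There are Thom isomorphisms $D_n(\Sigma^{2b,b}X)\simeq\Sigma^{2nb,nb}D_nX$, compatible with the maps from the $n$-th tensor powers.

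\item[(D3)] If $h\colon\mathcal Y\to\BB_n$ is representable and finite \'etale of degree prime to $p$, then the counit $h_\sharp h^*\to\id$ on $H$-modules is split by a multiple of the transfer. Hence the following maps are split epimorphisms:
\begin{gather*}
X^{\otimes n}\to D_nX\quad(n<p),\qquad D_iX\otimes D_{n-i}X\to D_nX\quad\bigl(p\nmid\tbinom ni\bigr),\\
D_pD_{n/p}X\to D_nX\quad(n=p^k>1),\qquad H\wedge(B_\et\mu_p)_+\to D_pH.
\end{gather*}
The last one comes from regarding a $\mu_p$-torsor as a finite \'etale scheme. The resulting map $B_\et\mu_p\to\BB_p$ has degree $(p-1)!$.

\item[(D4)] Let $E$ be a normed $H$-algebra with maps $X\to E$ and $Y\to E$. The map $D_p(X\otimes Y)\to E$ induced by their product factors through the product $D_pX\otimes D_pY\to E$ of the induced maps. This holds because $f_\otimes$ is symmetric monoidal and the norm maps of $E$ are multiplicative.
\end{itemize}

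Recall also that $H\wedge(B_\et\mu_p)_+$ has a basis dual to the cohomology classes $u^\epsilon v^i$, where $u\in H^{1,1}$ vanishes at the base point and $v=\beta u$; see \cite[\S6]{Voevodsky} and \cite{Spitzweck}.

\begin{proposition}\label{prop:Dp}
The module $D_p(H_\iota)$ is tame. It has a basis $e_{\epsilon,s}$, indexed by the pairs with $2s-\epsilon\ge a$, with the following properties.
\begin{enumerate}
\item The class $e_{\epsilon,s}$ has the bidegree of the word $\beta^\epsilon Q^s\iota$, and it realizes to the classical element of that name.
\item If $p=2$ and $a=2s-1$, then $\iota^2=e_{1,s}$ when $s\le b$, and $\iota^2=\tau e_{1,s}+\rho e_{0,s}$ when $s=b+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The classical elements $\beta^\epsilon Q^s\iota$ with $2s-\epsilon\ge a$ form a basis of $\pi_*\re D_p(H_\iota)$ and have distinct degrees. So any basis in the stated bidegrees satisfies (1) after rescaling. By (D2), which shifts the index $s$ by $b$, we may assume that $b=0$.

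Suppose first that $a=0$. By (D3) and Lemma \ref{lem:tame}, the module $D_pH$ is tame, with at most one basis element in each degree $d\ge0$, of weight $\lceil d/2\rceil$. Realization shows that the degrees which occur are the $2sq-\epsilon$ with $2s-\epsilon\ge0$. This is the claim. We take $e_{0,0}$ to be the class of the base point.

By \eqref{eq:vanishing} the endomorphism ring of the unit of $\Mod_H$ is $\Htop$. This gives a symmetric monoidal cocontinuous functor $c\colon\Mod_{\Htop}\to\Mod_H$. For $i<p$, both $D_i^\nv(\Sigma^dH)$ and $D_i(\Sigma^dH)$ are retracts of $\Sigma^{id}H$. The map $\gamma$ between them is an equivalence, because $\re\gamma$ is. By (D1), the map $\gamma\colon D_i^\nv(cV)\to D_i(cV)$ is then an equivalence for all $V$ and all $i<p$. Consequently the functor
\[
V\longmapsto\operatorname{cofib}\bigl(D_p^\nv(cV)\to D_p(cV)\bigr)
\]
preserves finite sums. It also preserves sifted colimits, so it is exact. For $d\le d'$, the square of suspension maps
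\begin{equation}\label{eq:square}
\begin{CD}
\Sigma^{-d}D_p^\nv(\Sigma^dH)@>>>\Sigma^{-d'}D_p^\nv(\Sigma^{d'}H)\\
@V\gamma VV@VV\gamma V\\
\Sigma^{-d}D_p(\Sigma^dH)@>>>\Sigma^{-d'}D_p(\Sigma^{d'}H)
\end{CD}
\end{equation}
is therefore cartesian. The top row is obtained by applying $c$ to the classical suspension map, which preserves the elements $\beta^\epsilon Q^s\iota$ up to sign. Hence the top row is a split epimorphism, and both rows have fiber
\[
K_{d,d'}=\bigoplus_{d\le2s-\epsilon<d'}\Sigma^{2sq-\epsilon,0}H.
\]

For $a<0$, take $(d,d')=(a,0)$. The boundary map $D_pH\to\Sigma K_{a,0}$ kills the basis elements of positive weight, by \eqref{eq:vanishing}. It also kills $e_{0,0}$, which comes from the top row. So $\Sigma^{-a}D_p(\Sigma^aH)\simeq K_{a,0}\oplus D_pH$, as required. For $a=1$, take $(d,d')=(0,1)$. Then $K_{0,1}=H$ maps isomorphically to the summand of $D_pH$ spanned by $e_{0,0}$. So $\Sigma^{-1}D_p(\Sigma H)$ is the reduced motive of $\BB_p$, as required.

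It remains to arrange (2). If $a<0$, then $\iota^2$ has the bidegree of $e_{1,s}$ and has nonzero realization. The two classes thus agree in $\overline{D_2(H_\iota)}$, and by Lemma \ref{lem:tame} we may replace $e_{1,s}$ with $\iota^2$.

If $a=1$, use the basis of the reduced motive of $\BB_2=B_\et\mu_2$ dual to the monomials in $u$ and $v$. By \eqref{eq:square}, the class $\iota^2$ corresponds to the loop $S^1\to B\Sigma_2\to\BB_2$. Pullback along this loop kills products of reduced classes. It sends $u$ to an element of $H^{0,1}(B)=\F_2\tau$, which is nonzero by realization. Hence it sends $u$ to $\tau$ and $v=\beta u$ to $\rho$. This gives $\iota^2=\tau e_{1,1}+\rho e_{0,1}$.
\end{proof}

Fix such bases for all $(a,b)$. Let $E$ be a normed $H$-algebra over a $\Z[1/p]$-scheme, and let $y\in\pi_{**}E$ satisfy $|y|\le2w(y)+1$. For $2s-\epsilon\ge|y|$, we define $\beta^\epsilon Q^sy$ to be the image of $e_{\epsilon,s}$ under $D_p(H_y)\to D_pE\to E$. These operations can be iterated, by Lemma \ref{lem:words}(1). They commute with base change, and over $\CC$ they realize to the classical operations. For $p=2$ the classical operations are indexed as in Appendix \ref{app:top}.

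\begin{theorem}\label{thm:free}
Let $a\le2b+1$. Over any $\Z[1/p]$-scheme, the basic monomials form a basis of $F=\NSym_H(\Sigma^{a,b}H)$. For odd $p$, the ring $\pi_{**}F$ is the free graded commutative $H_{**}$-algebra on the generators. For $p=2$, it is the polynomial $H_{**}$-algebra on the generators modulo the relations \eqref{eq:relation} for all generators $y$ of odd degree.
\end{theorem}
\begin{proof}
It suffices to work over $\Z[1/p]$. Put $X=H_\iota$. Say that a word of length $k$ has \emph{arity} $p^k$, and let arities add under multiplication. Let $P_n=\bigoplus H_m$, the sum over the basic monomials of arity $n$. We show by induction on $n$ that $P_n$ is tame and that $\phi_n\colon P_n\to D_nX$ is an equivalence. This is clear for $n\le1$.

For $n>1$, consider the map
\[
T_n=\bigoplus_{0<i<n}D_iX\otimes D_{n-i}X\ \oplus\ \bigoplus_yD_p(H_y)\longrightarrow D_nX,
\]
where $y$ runs through the generators of arity $n/p$, if there are any. The source is tame, by the inductive hypothesis, Proposition \ref{prop:Dp} and Lemma \ref{lem:words}(2). Every basic monomial of arity $n$ is either a product or of the form $\beta^\epsilon Q^sy$, so $P_n$ is tame as well.

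We claim that $T_n\to D_nX$ is a split epimorphism. If $n$ is not a power of $p$, then some $\binom ni$ with $0<i<n$ is prime to $p$, and (D3) applies. If $n$ is a power of $p$, then by (D3) it suffices to factor $D_p(P_{n/p})\to D_nX$ through $T_n$. By (D1), the source is the sum of the modules $D_p(H_m)$ and of tensor products of at least two lower extended powers. The tensor products factor through the first sum in $T_n$. So does $D_p(H_m)$ when $m$ is a product of two or more generators, by (D4). The remaining summands make up the second sum in $T_n$. This proves the claim, and so $D_nX$ is tame by Lemma \ref{lem:tame}.

The map $\re\phi_n$ is an equivalence, by (D1) and Lemma \ref{lem:classical-basis}. Now work over $\CC$. The $H_{**}$-module $\pi_{**}D_nX$ is generated by the images $z$ of the basis elements of $T_n$. Each such $z$ is a product of two basic monomials or a word $\beta^\epsilon Q^sy$. By Lemma \ref{lem:adem}, its realization is a linear combination of basic monomials of weight at least $w(z)$. By Corollary \ref{cor:betti}(1), the class $z$ therefore lies in the image of $\phi_n$. Corollary \ref{cor:betti}(2) completes the induction.

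For odd $p$ the ring structure follows at once. For $p=2$ the relations hold by Proposition \ref{prop:Dp}(2), and their right-hand sides are linear in the generators by Lemma \ref{lem:words}(3). Applying a relation thus lowers the number of factors of a monomial. So the algebra presented in this way is spanned by the basic monomials, and hence maps isomorphically to $\pi_{**}F$.
\end{proof}

\section{Normed spectra of squarefree characteristic}\label{sec:splitting}

Let $S$ be a scheme and $x\in[\one,\one]_{\SH(S)}$. Put $A=\NSym(\one)=\bigvee_d\Sigma^\infty_+\BB_d$, with tautological class $t$. Let $\bar x,\bar0\colon A\to\one$ be the normed maps sending $t$ to $x$ and to $0$. Following \cite[Definition 4.1]{splitting}, their pushout in normed spectra is denoted $\one\sslash x$. Its formation commutes with base change \cite[Appendix B]{splitting}.

The underlying $\mathcal E_\infty$-ring is $\one\wedge_A\one$ \cite[Proposition 7.6]{norms}, so $\one\sslash x$ is very effective. Base change of the $A$-linear map $\bar0\colon A/t\to\one$ along $\bar x$ gives a map
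\[
\kappa\colon\one/x\to\one\sslash x,
\]
which records the tautological nullhomotopy of $x$. By \cite[Lemma 4.2]{splitting}, restriction along $\kappa$ identifies normed maps $\one\sslash x\to E$ with maps $\one/x\to E$ under $\one$.

\begin{lemma}\label{lem:torsion}
Let $x$ have rank $n\ne0$. Then $n$ is nilpotent in $\pi_{0,0}(\one\sslash x)$. In particular $\one\sslash x\simeq\bigvee_{p\mid n}(\one\sslash x)_{(p)}$, and each summand is annihilated by a power of $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pointwise}, applied to $(\one\sslash x)[1/n]$, we may work over a field $k$. If $k$ is not formally real, then $x-n$ is nilpotent in $\GW(k)$ and we are done. Otherwise, this shows that $n^N=0$ in $\one\sslash x$ over $k'=k(\sqrt{-1})$, for some $N$.

Put $h=\mathrm{tr}_{k'/k}(1)=1+\lra{-1}$. The formula for the norm of a sum, used as in \cite[Lemma 4.6]{splitting}, gives
\begin{equation}\label{eq:norm}
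\mathrm N_{k'/k}(n)=n+\tbinom n2h.
\end{equation}
Applying the transfer and the norm to $n^N=0$, we find that $n^Nh=0$ and $(n+\binom n2h)^N=0$ over $k$. Multiplying the second equation by $n^N$ yields $n^{2N}=0$.
\end{proof}

Assume now that $1/p\in\mathcal O(S)$, and let $F=\NSym_H(\Sigma H)$. By Theorem \ref{thm:free}, the module $W$ of Theorem \ref{thm:A} is a summand of $F$. Let $\pi\colon F\to W$ be the projection which kills all other basic monomials.

\begin{lemma}\label{lem:W}
The module $W$ is a homotopy commutative $H$-algebra with the presentation given in Theorem \ref{thm:A}, and $\pi$ is a ring map. Both $F$ and $W$ are very effective, and over $\Z[1/p]$ they are tame.
\end{lemma}
\begin{proof}
For $p=2$, the relation for $t_k$ reads $t_k^2=\tau\beta t_{k+1}+\rho t_{k+1}$, while the relation for $y\in\GG$ involves only elements of $\GG$. So for every $p$, Theorem \ref{thm:free} presents $\pi_{**}F$ as the tensor product of two $H_{**}$-algebras. One is generated by the $t_k$ and $\beta t_k$, and the other is $\pi_{**}W$. The map $\pi$ is induced by the augmentation of the first factor. Maps out of modules with a basis are determined on $\pi_{**}$, so the first assertion follows. The second follows from Lemma \ref{lem:words}(4).
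\end{proof}

Suppose that $p$ divides the rank of $x$. Then $x$ vanishes in $H$, so we can choose $\iota\in\pi_{1,0}(H\wedge\one/x)$ with boundary $1$. The classes $1,\iota$ form a basis of $H\wedge\one/x$. By the universal property of $\kappa$, the normed $H$-algebra $H\wedge(\one\sslash x)$ is free on $\kappa_*\iota$; compare \cite[Lemma 4.3]{splitting}. We obtain a ring map
\[
\one\sslash x\longrightarrow H\wedge(\one\sslash x)\simeq F\xrightarrow{\ \pi\ }W.
\]
Since $W$ is $L_p$-local, it induces a ring map $\alpha\colon L_p(\one\sslash x)\to W$.

\begin{theorem}\label{thm:main}
Let $1/p\in\mathcal O(S)$, and let the rank $n$ of $x$ be divisible by $p$ but not by $p^2$. Then $\alpha$ is an equivalence.
\end{theorem}
\begin{proof}
By continuity, $x$, its rank and $\iota$ descend to a $\Z[1/p]$-scheme of finite type. Over such a scheme equivalences are detected on residue fields \cite[Proposition B.3]{norms}. We may thus work over a finitely generated field $k$.

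By Lemma \ref{lem:torsion}, the spectrum $L_p(\one\sslash x)$ is a retract of $\one\sslash x$ and is annihilated by a power of $p$. So the cofiber of $\alpha$ is very effective, $L_p$-local and annihilated by a power of $p$. By Lemma \ref{lem:conservative}, it suffices to show that
\[
H\wedge\alpha\colon F\longrightarrow H\wedge W
\]
is an equivalence.

Over $\Z[1/p]$, the module $H\wedge H$ has a basis of Milnor monomials in classes $\tau_i$ for $i\ge0$ and $\xi_i$ for $i\ge1$, with no $\tau_i$ repeated \cite{Voevodsky,HKO,Spitzweck}. These classes have bidegrees $(2p^i-1,p^i-1)$ and $(2p^i-2,p^i-1)$, which are those of $t_i$ and $\beta t_i$. Hence $F$ and $H\wedge W$ are tame and have bases with the same bidegrees.

By Lemma \ref{lem:tame} we may now replace $k$ with its algebraic closure. Then $x=n$, and $\iota$ is unique because $\pi_{1,0}H=0$. So $\alpha$ is pulled back from the corresponding map for $x=n$ over $\Z[1/p]$. By Corollary \ref{cor:betti}(2), it remains to show in this case that $\re(H\wedge\alpha)$ is an equivalence.

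Put $R=\re(\one\sslash n)$. By (D1), the $\mathcal E_\infty$-$\Htop$-algebra $\Htop\wedge R$ is free on $\iota$. The normed map $\one\sslash n\to H$ realizes to an $\mathcal E_\infty$-map $R\to\Htop$. Since $p^2\nmid n$, the Bockstein is nonzero on $H^0(\Sph/n;\F_p)$. Hence the composite $\Sph/n\to R\to\Htop$ is nonzero on the homology class $\iota$. Lemma \ref{lem:steinberger} now shows that $\re(H\wedge\alpha)$ is an equivalence.
\end{proof}

\begin{remark}
The answer does not depend on $x$. For instance, $\one\sslash2$ and $\one\sslash2_\epsilon$ are equivalent homotopy commutative rings. The theorem also provides a homotopy ring map $H\to L_p(\one\sslash p)$. Over $\CC$ there is no such $\mathcal E_\infty$-map, since there is none from $\Htop$ to $\Sph\sslash p$ \cite{Szymik}.
\end{remark}

We next drop the assumption that $p$ is invertible.

\begin{lemma}\label{lem:char-p}
Over an $\F_p$-scheme, $\kappa\colon\one/x\to\one\sslash x$ is a $p$-local equivalence for every $x$.
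\end{lemma}
\begin{proof}
The projections $\Sigma^\infty_+\BB_d\to\one$ are $p$-local equivalences \cite[Proposition 2.1(3)]{strict}. Multiplication by $t$ on $A$ is induced by maps $\BB_d\to\BB_{d+1}$, which are therefore stable $p$-local equivalences. So $A/t\to\one$ is a $p$-local equivalence, and so is its base change $\kappa$.
\end{proof}

\begin{theorem}\label{thm:any-base}
Let $S$ be any scheme, and let the rank of $x$ be divisible by $p$ but not by $p^2$. Let $j\colon S[1/p]\to S$ be the inclusion. Choose $\iota$ over $S[1/p]$, and let $\theta\colon j^*L_p(\one/x)\to H$ be adjoint to the $H$-linear map given by $1\mapsto1$ and $\iota\mapsto0$. Let $M$ be the pushout of
\[
L_p(\one/x)\longleftarrow j_\sharp j^*L_p(\one/x)\xrightarrow{\ j_\sharp\theta\ }j_\sharp H.
\]
Then $L_p(\one\sslash x)\simeq M\vee j_\sharp W_+$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:char-p}, the cofiber $C$ of $L_p\kappa$ vanishes on the complement of $S[1/p]$. Hence $j_\sharp j^*C\simeq C$, which says that $L_p(\one\sslash x)$ is the pushout of
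\[
L_p(\one/x)\longleftarrow j_\sharp j^*L_p(\one/x)\longrightarrow j_\sharp j^*L_p(\one\sslash x).
\]
Theorem \ref{thm:main} identifies the right-hand term with $j_\sharp H\vee j_\sharp W_+$. Since $\pi(1)=1$ and $\pi(\iota)=0$, the right-hand map has components $j_\sharp\theta$ and $0$.
\end{proof}

For $x=p=2$ this describes $\one\sslash2$ itself over every scheme. For odd $p$, the spectrum $\one\sslash p$ has the additional summand $(\one\sslash p)^-$. It vanishes over fields of positive characteristic, and over $\Q$ it corresponds to $\Sph\sslash p\wedge\Sph\sslash p$, by Proposition \ref{prop:real}.

\section{Obstructions to splitting}\label{sec:obstructions}

\begin{lemma}\label{lem:minus}
Let $p$ be an odd prime dividing the rank of $x$. Then $(\one\sslash x)_{(p)}^-=0$ if and only if $p$ divides no signature of $x$.
\end{lemma}
\begin{proof}
Suppose that $p$ divides no signature. By Lemma \ref{lem:pointwise} we may work over a field $k$. If $k$ has characteristic $2$, then $\lra{-1}=1$ and there is nothing to prove. Otherwise $\pi_{0,0}(\one_{(p)}^-)$ is the $p$-localization of the Witt ring of $k$. Elements of this ring are detected by their signatures, by Pfister's local-global principle \cite[VIII.3.2]{Lam}. So $\prod_\sigma(x-\sigma)=0$, where $\sigma$ runs through the finitely many signatures of $x$. Hence $x$ divides the unit $\prod_\sigma\sigma$. As $x=0$ in $(\one\sslash x)^-_{(p)}$, this ring spectrum vanishes.

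Conversely, suppose that $p$ divides the signature of $x$ over a real closed field $K$. Over $K$ we have $x=a+b\lra{-1}$ for some integers $a,b$, and $p$ divides $a+b$ and $a-b$. By Proposition \ref{prop:real}, the pullback of $(\one\sslash x)_{(p)}^-$ to $K$ corresponds to a spectrum whose $\pi_0$ is $\Z_{(p)}/(a+b,a-b)\neq0$.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $S$ be nonempty and let $x$ have rank $n$. The following are equivalent.
\begin{enumerate}
\item The spectrum $\one\sslash x$ is a sum of bigraded suspensions of spectra $\HZ/p$, for varying primes $p$.
\item The spectrum $\one\sslash x$ admits an $\HZ$-module structure.
\item Every $E\in\SH(S)$ with $\HZ\wedge E=0$ satisfies $(\one\sslash x)\wedge E=0$.
\item The integer $n$ is squarefree and invertible on $S$, and no odd prime factor of $n$ divides a signature of $x$.
\end{enumerate}
In this case $\one\sslash x$ is the product, over the primes dividing $n$, of the rings $W$ of Theorem \ref{thm:A}.
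\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). By Lemma \ref{lem:torsion}, Lemma \ref{lem:minus} and Theorem \ref{thm:main}, condition (4) implies the last assertion, and hence (1). If (4) fails, then one of the following three cases occurs; the case $n=0$ falls under the second. In each we find a spectrum $E$ violating (3).

\emph{Some residue characteristic $p>0$ divides $n$.} Take $E=\KGL/p$. The ring spectrum $\HZ/p\wedge\KGL$ has characteristic $p$ and carries an isomorphism between the additive formal group law and one of height $1$. So it is zero, that is, $\HZ\wedge E=0$. Over a geometric point of characteristic $p$, Lemma \ref{lem:char-p} gives $(\one\sslash x)\wedge E\simeq E/n$. This is nonzero, because $E\ne0$ and $n$ acts nilpotently on $E$.

\emph{We have $p^2\mid n$ for a prime $p$ which is invertible at some point of $S$.} Let $E$ be the constant motivic spectrum on the spectrum $Z$ of Lemma \ref{lem:margolis}. The weight zero motivic cohomology of $\Spec\Z$ is $\Z$, so $\HZ$ is a module over the constant spectrum on $\HZ^{\mathrm{top}}$. Hence $\HZ\wedge E=0$. Over a geometric point where $p$ is invertible, Lemma \ref{lem:etale} shows that $(\one\sslash x)\wedge E$ has \'etale realization $(\Sph\sslash n\wedge Z)^\wedge_p$. The completion has no effect, since $p^2$ annihilates $Z$. So this realization is nonzero.

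\emph{An odd prime $p$ divides $n$ and a signature of $x$.} Take $E=\one_{(p)}^-$. Then $\HZ\wedge E=0$ because $\lra{-1}=1$ in $\HZ$, and Lemma \ref{lem:minus} applies.
\end{proof}

\appendix

\section{Some computations in classical topology}\label{app:top}

For $p=2$, we write $\mathsf Q^m$ for the usual Dyer--Lashof operation of degree $m$ and put $\beta^\epsilon Q^s=\mathsf Q^{2s-\epsilon}$. At every prime, $\beta^\epsilon Q^sz=0$ if $2s-\epsilon<|z|$, and $Q^sz=z^p$ if $2s=|z|$. For these facts, and for the Cartan, Adem and Nishida relations, see \cite[III.1.1]{BMMS}. Let $\iota$ be as in \S\ref{sec:free}, and let $\Lambda$ be the homotopy ring of the free $\mathcal E_\infty$-$\Htop$-algebra on a class $\iota$ of degree $a$.

\begin{lemma}\label{lem:classical-basis}
The basic monomials form an $\F_p$-basis of $\Lambda$.
\end{lemma}
\begin{proof}
For odd $p$ this is \cite[IX.2.1]{BMMS}. For $p=2$, the same theorem says that $\Lambda$ is polynomial on the admissible words in which $2s_j-\epsilon_j$ exceeds the degree of the $j$-th tail for all $j$. Call these words strict.

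In a generator which is not strict, some tail $z$ satisfies $|z|=2s_j-1$ with $\epsilon_j=1$. This forces $j=1$, since otherwise admissibility would give $2s_{j-1}\le2|z|=|\beta Q^{s_j}z|$. Together with Lemma \ref{lem:words}(3), this shows that the generators are the strict words and the squares of the strict words of odd degree. Hence the basic monomials correspond bijectively to all monomials in strict words.
\end{proof}

\begin{lemma}\label{lem:adem}
Let $\Lambda^{\ge w}$ be the span of the basic monomials of weight at least $w$. Then $\Lambda^{\ge w}\cdot\Lambda^{\ge w'}\subset\Lambda^{\ge w+w'}$, and every word $y$ lies in $\Lambda^{\ge w(y)}$.
\end{lemma}
\begin{proof}
The first claim is clear for odd $p$. For $p=2$, the square of a generator $y$ of degree $2s-1$ is the generator $\beta Q^sy$, which has weight at least $2w(y)$.

For the second claim, call a word allowable if $2s_j-\epsilon_j$ is at least the degree of the $j$-th tail for all $j$. All other words vanish in $\Lambda$. There are finitely many allowable words of given length and degree. We claim that for $r>ps-\delta$, the Adem relations express $\beta^\epsilon Q^r\beta^\delta Q^s$ in terms of composites $\beta^{\epsilon'}Q^{r'}\beta^{\delta'}Q^{s'}$ satisfying
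\begin{equation}\label{eq:adem}
2s'-\delta'>2s-\delta,\qquad ps'\ge r,\qquad r'+s'\ge r+s.
\end{equation}
For odd $p$, the relations are the following and their Bocksteins:
\begin{align*}
Q^rQ^s&=\sum_{pi\ge r}\pm\tbinom{q(i-s)-1}{pi-r}Q^{r+s-i}Q^i&&(r>ps),\\
Q^r\beta Q^s&=\sum_{pi\ge r}\pm\tbinom{q(i-s)}{pi-r}\beta Q^{r+s-i}Q^i+\sum_{pi>r}\pm\tbinom{q(i-s)-1}{pi-r-1}Q^{r+s-i}\beta Q^i&&(r\ge ps).
\end{align*}
Here \eqref{eq:adem} follows from the ranges of summation. For $p=2$, put $m=2r-\epsilon$ and $l=2s-\delta$. Then $m>2l$, and the relation is
\[
\mathsf Q^m\mathsf Q^l=\sum_{2i\ge m}\tbinom{i-l-1}{2i-m}\mathsf Q^{m+l-i}\mathsf Q^i.
\]
We have $i>l$ and $2s'\ge i\ge\lceil m/2\rceil=r$. The third inequality of \eqref{eq:adem} can only fail if $m$ and $l$ are odd and $i$ is even. In that case the binomial coefficient is even. This proves \eqref{eq:adem}.

If $z$ has weight $w$, then \eqref{eq:bidegree} gives
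\[
w(\beta^\epsilon Q^r\beta^\delta Q^sz)=\max\bigl(p^2w,\ pw+pqs,\ pw+qr,\ w+q(r+s)\bigr).
\]
By \eqref{eq:adem}, the two middle terms are at most $pw+pqs'$, and the last is at most $w+q(r'+s')$. Since the weight in \eqref{eq:bidegree} is monotone in $w(z)$, applying an Adem relation anywhere in a word does not lower its weight. It also increases the sequence $(2s_j-\epsilon_j)_j$ in the lexicographic order read from the right, so the rewriting terminates. We may therefore assume that $y$ is admissible and allowable.

If $y$ is not a generator, take the largest $j$ whose tail $z$ has degree $2s_j$. Then $z$ is a generator. Admissibility and allowability force each of the $j$ outer operations to be a $p$-th power, so $y=z^{p^j}$ in $\Lambda$. By Lemma \ref{lem:words}(1), a word of degree $2s$ has weight at least $s$. So each of these operations multiplies the weight by $p$, and $w(y)=p^jw(z)$.
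\end{proof}

In the rest of this appendix, homology has coefficients in $\F_p$. We write $\mathcal A$ for the Steenrod algebra and $\mathcal A_*$ for its dual. The next lemma is a form of the calculation in \cite[\S\S9--10]{Baker}.

\begin{lemma}\label{lem:steinberger}
Let $R\to\Htop$ be a map of $\mathcal E_\infty$-rings, inducing $\phi\colon H_*R\to\mathcal A_*$. Suppose that the $\mathcal E_\infty$-$\Htop$-algebra $\Htop\wedge R$ is free on a class $\iota\in H_1R$ with $\phi(\iota)\ne0$. Let $\pi\colon H_*R\to W_*$ be the quotient by the ideal generated by the $t_k$ and $\beta t_k$, and let $\psi$ be the coaction. Then
\[
(1\otimes\pi)\psi\colon H_*R\to\mathcal A_*\otimes W_*
\]
is an isomorphism.
\end{lemma}
\begin{proof}
As an algebra, $H_*R=\mathcal A'\otimes W_*$, where $\mathcal A'$ is generated by the $t_k$ and $\beta t_k$. By Steinberger's formulas \cite[III.2.2, III.2.3]{BMMS}, for odd $p$ the map $\phi$ sends $t_k$ and $\beta t_k$ to nonzero multiples of the conjugate Milnor generators $\bar\tau_k$ and $\bar\xi_k$. For $p=2$ it sends $t_k$ to $\bar\xi_{k+1}$, and $\beta t_{k+1}=t_k^2$. So $\phi$ restricts to an isomorphism $\mathcal A'\to\mathcal A_*$.

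Thus $(1\otimes\pi)\psi$ is a map of connected graded algebras which have the same finite dimension in each degree. Modulo decomposables it sends a class $z$ of positive degree to $\phi(z)\otimes1+1\otimes\pi(z)$. Hence it is surjective on indecomposables, and therefore bijective.
\end{proof}

\begin{lemma}\label{lem:margolis}
If $p^2\mid n$, then there is a spectrum $Z$, annihilated by $p^2$, such that $\HZ^{\mathrm{top}}\wedge Z=0$ and $\Sph\sslash n\wedge Z\ne0$.
\end{lemma}
\begin{proof}
As in \S\ref{sec:splitting}, the algebra $\Htop\wedge\Sph\sslash n$ is free on a class $\iota$ coming from $H_1(\Sph/n)$. Since $p^2\mid n$, all dual Steenrod operations of positive degree vanish on $\iota$. The Nishida and Cartan relations then determine their action on $H_*(\Sph\sslash n)$, by the same formulas as on the homology of the space $\Omega^\infty\Sigma^\infty S^1$. So $H^*(\Sph\sslash n)$ is an unstable module.

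Put $X=(\Sph\sslash n)/p$. This spectrum is nonzero, connective and annihilated by $p^2$, and its homotopy groups are finite. By the above, each element of $H^*X$ is killed by $P^N$ for all large $N$, where $P^N=\mathrm{Sq}^{2N}$ if $p=2$. No nonzero element of $\mathcal A$ has this property, as one sees from the admissible basis. Hence there are no nonzero $\mathcal A$-linear maps $H^*X\to\mathcal A$ of any degree. By Margolis' theorem \cite{Margolis}, such maps correspond bijectively to graded homotopy classes of maps $\Htop\to X$. So the function spectrum $F(\Htop,X)$ vanishes.

Let $Z=IX$ be the Brown--Comenetz dual of $X$. Then $X\simeq IZ$, and so $I(\Htop\wedge Z)\simeq F(\Htop,X)=0$. Thus $\Htop\wedge Z=0$. As $p^2$ annihilates $Z$, also $\HZ^{\mathrm{top}}\wedge Z=0$. On the other hand $Z$ is a nonzero $\Sph\sslash n$-module, and hence a retract of $\Sph\sslash n\wedge Z$.
\end{proof}

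\section{Base change and realization}\label{app:real}

\begin{lemma}\label{lem:pointwise}
A homotopy ring spectrum $E\in\SH(S)$ which vanishes over every residue field of $S$ is zero.
\end{lemma}
\begin{proof}
Suppose that $E\neq0$. A ring spectrum vanishes exactly when its unit does, and this condition descends along cofiltered limits by continuity. By Zorn's lemma there is thus a minimal reduced closed subscheme $Z\subset S$ with $E_Z\ne0$. The local ring of $Z$ at a generic point is a field. By continuity, $E$ vanishes on some nonempty affine open $U\subset Z$. It vanishes on $Z\setminus U$ by minimality. Localization now gives $E_Z=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $k$ be an algebraically closed field containing $1/p$. There is a symmetric monoidal cocontinuous functor $\SH(k)\to\Sp^\wedge_p$ which sends $\one\sslash n$ to $(\Sph\sslash n)^\wedge_p$.
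\end{lemma}
\begin{proof}
Take hypercomplete \'etale localization followed by $p$-completion. The target is $\Sp_p^\wedge$ by rigidity \cite{rigidity}. The maps $B\Sigma_d\to\BB_d$ are \'etale-local equivalences, so the functor inverts $\Sym(\one)\to A$. It therefore inverts $\one\wedge_{\Sym(\one)}\one\to\one\wedge_A\one$. This is a map from the constant spectrum on $\Sph\sslash n$ to $\one\sslash n$.
\end{proof}

By \cite{realetale}, real realization $r$ identifies $\SH(\R)[1/2]^-$ with $\Sp[1/2]$, and base change $\SH(\Q)[1/2]^-\to\SH(K)[1/2]^-$ is an equivalence for every real closed field $K$.

\begin{proposition}\label{prop:real}
Let $x=a+b\lra{-1}$ with $a,b\in\Z$. Under these equivalences, $(\one\sslash x)[1/2]^-$ corresponds to
\[
\bigl(\Sph\sslash(a+b)\wedge\Sph\sslash(a-b)\bigr)[1/2].
\]
\end{proposition}
\begin{proof}
Work over $\R$. Since $r\lra{-1}=-1$, we have to compute $r(\one\sslash x)[1/2]$. The stack $\BB_d$ is motivically equivalent to the colimit over $N$ of the unordered configuration schemes of $d$ points in $\mathbb A^N$. The real points of such a scheme decompose according to the isomorphism type of the finite \'etale $\R$-scheme $Y$ which they define. The piece belonging to $Y$ is the space of embeddings $Y\to\mathbb A^N$ modulo the free action of $\mathrm{Aut}(Y)$. The connectivity of this embedding space tends to infinity with $N$. So the natural map from the groupoid $\BB_d(\R)$ to $r(\BB_d)$ is an equivalence.

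It follows that the $\mathcal E_\infty$-ring $r(A)$ is the suspension spectrum of the groupoid of finite \'etale $\R$-schemes under disjoint union. This symmetric monoidal groupoid is freely generated by $\Spec\R$ and by $\Spec\CC$ with its automorphism of order $2$. Hence $r(A)[1/2]$ is the free $\mathcal E_\infty$-$\Sph[1/2]$-algebra on the realizations of $t$ and $\mathrm N_{\CC/\R}(t)$. The map $\bar0$ sends both to zero. The map $\bar x$ sends the first to $r(x)=a-b$, and by \eqref{eq:norm} it sends the second to $a+b$. Taking the pushout gives the result.
\end{proof}

\end{document}
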